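\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\esssup}{\operatornamewithlimits{ess\,sup}}

\begin{document}

\title[Tug-of-war with a guide]{Continuous time tug-of-war with a guide and parabolic $p(x,t)$-Laplace type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{normalized $p(x,t)$-Laplacian, stochastic differential game, control with a guide, viscosity solution.}
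\subjclass[2020]{91A15, 49L25, 35K65}

\begin{abstract}
We give an elementary proof of Heino's theorem that the lower and upper values of a continuous time tug-of-war game are viscosity solutions to a parabolic normalized $p(x,t)$-Laplace equation, $1<p(x,t)<\infty$. We show that either player can keep the state close to a path of an Euler scheme along which the discounted value of the scheme is a martingale. This one estimate proves that the scheme converges and that its limit is the value of the game. No existence, comparison or regularity theorem for partial differential equations is used. A short, independent proof of the uniqueness of solutions is also included.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a short proof of a theorem of Heino \cite{H}. The theorem identifies the value of a two-player zero-sum stochastic differential game (SDG) as a viscosity solution to
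\begin{equation}\label{pde}
\begin{cases}
\partial_tu+\triangle^N_{p(x,t)}u+\langle\mu,Du\rangle=ru&\text{in }\R^n\times(0,T),\\
u(\cdot,T)=g&\text{on }\R^n.
\end{cases}
\end{equation}
Here $n\ge2$, $T>0$, $\mu\in\R^n$, $r\ge0$, and
$$
\triangle^N_{p(x,t)}u:=\triangle u+\big(p(x,t)-2\big)\frac{\langle D^2u\,Du,Du\rangle}{|Du|^2}
$$
where $Du\neq0$. Throughout, $p:\R^n\times[0,T]\to[p_{\min},p_{\max}]\subset(1,\infty)$ is Lipschitz continuous, and $g:\R^n\to\R$ is bounded and Lipschitz continuous.

The link between tug-of-war games and equations of this type goes back to \cite{PSSW,PS}, and to \cite{MPR} in the parabolic setting. Atar and Budhiraja \cite{AB} introduced a game in continuous time for the $\infty$-Laplacian. Nystr\"om and Parviainen \cite{NP} treated a parabolic problem with constant coefficients, and Heino \cite{H} treated \eqref{pde}. All three papers follow the approach of \'Swi\c{e}ch \cite{Sw}. They solve Bellman-Isaacs equations for bounded controls, identify the solutions with game values, and then remove the bound. The proof in \cite{H}, which is the only one for \eqref{pde} that we know of, uses a comparison principle, Perron's method, sup-convolutions, Aleksandrov's theorem, the theorem on sums, Krylov's occupation time estimate, the Krylov-Safonov estimate, and a reduction of test functions.

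Most of this machinery is needed because It\^o's formula is applied to a viscosity solution, which must first be regularized. We apply It\^o's formula only to the polynomial $|z|^4$. Apart from basic stochastic calculus, our proof of the main theorem needs the intermediate value theorem, a measurable selection and Taylor's formula.

\subsection{SDG formulation}
We recall the game of \cite{H}. Let $W^1,W^2$ be $\R^n$-valued processes such that $(W^1,W^2)$ is a $2n$-dimensional Brownian motion on a filtered probability space $(\Omega,\mathcal F,\{\mathcal F_s\},\mathbb P)$ satisfying the usual conditions.

\begin{definition}
A control is a progressively measurable process $A=(a(s),c(s))_{s\in[0,T]}$ with values in $\Sn\times[0,\infty)$. It is admissible, written $A\in\AC$, if
$$
\Lambda(A):=\esssup_{\omega\in\Omega}\sup_{s\in[0,T]}c(s)<\infty .
$$
\end{definition}

We write $A\equiv\tilde A$ on $[0,s]$ if, almost surely, the two controls agree almost everywhere on $[0,s]$.

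\begin{definition}
A map $S:\AC\to\AC$ is a strategy if, for every $s\in[0,T]$, the conditions $A\equiv\tilde A$ on $[0,s]$ and $\Lambda(A)=\Lambda(\tilde A)$ imply $S(A)\equiv S(\tilde A)$ on $[0,s]$ and $\Lambda(S(A))=\Lambda(S(\tilde A))$. It is admissible, written $S\in\mathcal S$, if $\Lambda(S):=\sup_{A\in\AC}\Lambda(S(A))<\infty$.
\end{definition}

For $\nu\in\Sn$, let $P_\nu^\bot$ be an $n\times(n-1)$ matrix whose columns form an orthonormal basis of $\nu^\bot$. We assume only that $\nu\mapsto P_\nu^\bot$ is Borel measurable. Put
$$
\sigma_\nu(x,t):=\big[\nu\sqrt{p(x,t)-1};\ P_\nu^\bot\big].
$$
When the game starts from $(x,t)$ and the players use $A_1=(a,c)$ and $A_2=(b,d)$, the state solves $X(t)=x$ and
\begin{equation}\label{sde}
\ud X=\big(\mu+(c+d)(a+b)\big)\ud s+\sigma_a(X,s)\ud W^1+\sigma_b(X,s)\ud W^2 .
\end{equation}
The expected pay-off is $J(A_1,A_2):=\E\big[\ee^{-r(T-t)}g(X(T))\big]$, and the lower and upper values are
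$$
U^-(x,t):=\inf_{S\in\mathcal S}\sup_{A\in\AC}J\big(A,S(A)\big),\qquad
U^+(x,t):=\sup_{S\in\mathcal S}\inf_{A\in\AC}J\big(S(A),A\big).
$$

\subsection{Statement of the main results}
Viscosity solutions are understood as in \cite{H}, see Definition \ref{def:visc} below. The following theorem contains the main result \cite[Theorem 1.3]{H} together with \cite[Corollary 1.5]{H}. The positivity of $g$ assumed there is not needed.

\begin{theorem}\label{thm:main}
The functions $U^-$ and $U^+$ coincide on $\R^n\times[0,T]$, and they are a bounded viscosity solution to \eqref{pde}.
\end{theorem}

In \cite{H}, the equality $U^-=U^+$ is deduced from the next theorem. We do not use it for Theorem \ref{thm:main}, but we prove it in the last section so that all the main results of \cite{H} are covered.

\begin{theorem}\label{thm:uniq}
There is at most one viscosity solution $u$ to \eqref{pde} such that
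\begin{equation}\label{growth}
\sup_{(x,t)\in\R^n\times[0,T]}\frac{|u(x,t)|}{1+|x|}<\infty .
\end{equation}
\end{theorem}

\subsection{An outline of the proof of Theorem \ref{thm:main}}
In Section \ref{sec:pre}, we define by backward induction the value $u_k$ of an Euler scheme for the game, with $c+d=k$ and time step $k^{-4}$. If one of the two directions in the scheme is prescribed, the other can be chosen so that the discounted value is preserved in expectation.

In Section \ref{sec:bounded}, a player runs such a scheme $Y$, the guide, alongside the true state $X$. The player pulls $X$ towards $Y$ with intensity $m$, and prescribes for $Y$ the direction towards $X$. If the two remaining directions are exactly opposite to these, then $X$ and $Y$ receive almost the same noise. If they are not, a drift brings $X$ and $Y$ together, and it outweighs the mismatch in the noise unless $|X-Y|$ is of order $1/m$ or less. As a result, either player can force the expected pay-off to be within $Cm^{-1/2}$ of $u_k$.

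In Section \ref{sec:limit}, we let both players do this, with different values of $k$. This shows that $(u_k)$ is uniformly Cauchy. Its limit equals both $U^-$ and $U^+$, and it solves \eqref{pde} by Taylor's formula.

Several ideas are borrowed. Control with a guide is due to Krasovskii and Subbotin \cite{KS}, and stochastic guides appear in \cite{KK}. The closest result in this direction that we know of is by Averboukh \cite{Av}, who estimates the value of a stochastic game by that of a model game. His error bound contains the size of the diffusion coefficients of both games, so it is not small in our setting. The additional point here is to couple the two noises and to absorb their difference in the tug-of-war drift. Couplings of two discrete tug-of-war games were used for regularity estimates in \cite{LP,AHP}, and time discretization of SDGs goes back at least to \cite{FS}. The quartic distance is the usual penalty for singular equations \cite{CGG,ES}. The iteration in Lemma \ref{lem:play} is the standard one for strategies with delay \cite{CR}, and Lemma \ref{lem:limit} is the consistency argument of Barles and Souganidis \cite{BS}.

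\section{Preliminaries}\label{sec:pre}

Let $L_g$ bound both $|g|$ and the Lipschitz constant of $g$. The letters $C,C_0,C_1$ denote constants depending only on $n,T,\mu,r,p$ and $L_g$, and $\|\cdot\|$ is the Frobenius norm. For $\nu\in\Sn$, set
$$
\Sigma_\nu(x,t):=I+\big(\sqrt{p(x,t)-1}-1\big)\,\nu\otimes\nu .
$$
This matrix is symmetric, $\Sigma_{-\nu}=\Sigma_\nu$, and $\Sigma_\nu^2=I+(p-2)\,\nu\otimes\nu$. Because $\sqrt{p-1}$ is bounded and Lipschitz continuous, $\Sigma_\nu$ is bounded and
\begin{equation}\label{lip}
\|\Sigma_\nu(x,t)-\Sigma_{\nu'}(y,s)\|\le C\big(|\nu-\nu'|+|x-y|+|t-s|\big).
\end{equation}
In \cite{AB,NP,H}, the drift is controlled through the inequality $\langle e,e\pm\nu\rangle\ge0$. We use its exact form
\begin{equation}\label{key}
\langle e,e\pm\nu\rangle=\tfrac12|e\pm\nu|^2\qquad\text{for }e,\nu\in\Sn .
\end{equation}

For admissible controls, the coefficients of \eqref{sde} are bounded, progressively measurable and Lipschitz continuous in $X$. Hence there is a pathwise unique strong solution \cite[Theorem 2.5.7]{K}. The matrix $Q_\nu:=[\nu;P_\nu^\bot]$ is orthogonal and $\sigma_\nu=\Sigma_\nu Q_\nu$. By L\'evy's characterization, the processes
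$$
B^1(s):=\int_t^sQ_a\ud W^1,\qquad B^2(s):=\int_t^sQ_b\ud W^2
$$
form a $2n$-dimensional $\{\mathcal F_s\}$-Brownian motion on $[t,T]$, and \eqref{sde} reads
\begin{equation}\label{sde2}
\ud X=\big(\mu+(c+d)(a+b)\big)\ud s+\Sigma_a(X,s)\ud B^1+\Sigma_b(X,s)\ud B^2 .
\end{equation}
Up to any given time, $X$, $B^1$ and $B^2$ are almost surely determined by the controls up to that time.

\subsection{A game in discrete time}
Let $k\in\N$ and $h:=k^{-4}$. For $t\in[0,T]$, put $\tau:=\min\{h,T-t\}$. Let $G^1,G^2$ be independent standard Gaussian vectors in $\R^n$. For $\alpha,\beta\in\Sn$, define
\begin{align*}
\zeta&:=\tau\big(\mu+k(\alpha+\beta)\big)+\sqrt\tau\,\big(\Sigma_\alpha(y,t)G^1+\Sigma_\beta(y,t)G^2\big),\\
\T_k^{\alpha,\beta}f(y,t)&:=\ee^{-r\tau}\,\E f(y+\zeta,t+\tau).
\end{align*}
Observe that $\T_k^{\alpha,\beta}=\T_k^{\beta,\alpha}$. We set $u_k(\cdot,T):=g$ and
\begin{equation}\label{dpp}
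u_k(y,t):=\max_{\alpha\in\Sn}\min_{\beta\in\Sn}\T_k^{\alpha,\beta}u_k(y,t)\qquad\text{for }t<T.
\end{equation}
If $f$ is bounded and continuous, then $\T_k^{\alpha,\beta}f(y,t)$ is continuous in $(\alpha,\beta,y,t)$ by dominated convergence, and at $t=T$ it equals $f(y,T)$. By induction over the strips $t\ge T-jh$, $j=1,2,\dots$, it follows that $u_k$ is well defined and continuous on $\R^n\times[0,T]$, with $|u_k|\le L_g$.

\begin{lemma}\label{lem:equal}
For every $t<T$, there is a Borel map $\Theta_{k,t}:\R^n\times\Sn\to\Sn$ such that
\begin{equation}\label{equal}
\T_k^{\alpha,\beta}u_k(y,t)=u_k(y,t)\qquad\text{whenever }\beta=\Theta_{k,t}(y,\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Fix $(y,\alpha)$, and let $\alpha^*$ attain the maximum in \eqref{dpp}. Then
$$
\min_\beta\T_k^{\alpha,\beta}u_k(y,t)\le u_k(y,t)\le\T_k^{\alpha^*,\alpha}u_k(y,t)=\T_k^{\alpha,\alpha^*}u_k(y,t).
$$
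Since $\Sn$ is connected, some $\beta$ gives the equality in \eqref{equal}. The triples $(y,\alpha,\beta)$ with this property form a closed set. By the selection theorem of \cite{KRN}, if $E$ is a metric space and $K$ is a compact metric space, then a closed subset of $E\times K$ that projects onto $E$ contains the graph of a Borel map $E\to K$. This gives $\Theta_{k,t}$.
\end{proof}

\section{The SDG against a bounded opponent}\label{sec:bounded}

In this section, we fix a starting point $(x,t)$ with $t<T$, and a vector $e_*\in\Sn$. Given $m,k\in\N$, let $t_0:=t$ and $t_{i+1}:=\min\{t_i+h,T\}$, until $t_N=T$.

To each $A=(b,d)\in\AC$ of the second player we assign a response $R_{m,k}(A)=(a,m)$ of the first player, together with a guide $Y$. Let $a:=e_*$ outside $[t,T)$, and $Y(t):=X(t)=x$. Suppose that $X$ and $Y$ have been constructed up to time $t_i$. Write $Y_i:=Y(t_i)$ and $Z_i:=Y(t_i)-X(t_i)$, and put
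$$
e_i:=\begin{cases}Z_i/|Z_i|&\text{if }Z_i\ne0,\\ e_*&\text{if }Z_i=0,\end{cases}
\qquad\quad
\beta_i:=\Theta_{k,t_i}(Y_i,-e_i).
$$
Both vectors are $\mathcal F_{t_i}$-measurable. Set $a:=e_i$ on $[t_i,t_{i+1})$. This determines $X,B^1,B^2$ on $[t_i,t_{i+1}]$, and on that interval we let
\begin{equation}\label{guide}
\ud Y=\big(\mu+k(\beta_i-e_i)\big)\ud s+\Sigma_{e_i}(Y_i,t_i)\ud B^1+\Sigma_{\beta_i}(Y_i,t_i)\ud B^2 .
\end{equation}
Thus $R_{m,k}(A)$ is an admissible control with $\Lambda(R_{m,k}(A))=m$. Since $e_0,\dots,e_i$ depend on $A$ only up to time $t_i$, the response has a delay: for $i<N$,
\begin{equation}\label{delay}
A\equiv\tilde A\text{ on }[0,t_i]\quad\Longrightarrow\quad R_{m,k}(A)\equiv R_{m,k}(\tilde A)\text{ on }[0,t_{i+1}].
\end{equation}

The next estimate is the core of the paper.

\begin{lemma}\label{lem:track}
If $k\ge m+\Lambda(A)$, then
$$
\big|J\big(R_{m,k}(A),A\big)-u_k(x,t)\big|\le C_0m^{-1/2}.
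$$
\end{lemma}

\begin{proof}
The increment of $(B^1,B^2)$ over $[t_i,t_{i+1}]$ is independent of $\mathcal F_{t_i}$, and $\Sigma_{e_i}=\Sigma_{-e_i}$. Hence \eqref{guide} and \eqref{equal} give
$$
\E\big[\ee^{-r(t_{i+1}-t_i)}u_k(Y_{i+1},t_{i+1})\,\big|\,\mathcal F_{t_i}\big]=\T_k^{-e_i,\beta_i}u_k(Y_i,t_i)=u_k(Y_i,t_i).
$$
Therefore $u_k(x,t)=\E[\ee^{-r(T-t)}g(Y(T))]$. As $g$ is Lipschitz continuous, it suffices to prove that $Z:=Y-X$ satisfies
\begin{equation}\label{goal}
\E|Z(T)|^4\le Cm^{-2}.
\end{equation}

Let $s\in[t_i,t_{i+1})$. By \eqref{sde2} and \eqref{guide}, we have $\ud Z=\rho\ud s+\Gamma_1\ud B^1+\Gamma_2\ud B^2$, where
\begin{gather*}
\rho=k(\beta_i-e_i)-(m+d)(e_i+b),\\
\Gamma_1=\Sigma_{e_i}(Y_i,t_i)-\Sigma_{e_i}(X,s),\qquad
\Gamma_2=\Sigma_{\beta_i}(Y_i,t_i)-\Sigma_{-b}(X,s).
\end{gather*}
We measure the misalignment of the directions and the discretization error by
$$
\theta:=|e_i-\beta_i|^2+|e_i+b|^2\le8,\qquad
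\delta:=|X(s)-X(t_i)|+|Y(s)-Y_i|+(s-t_i).
$$
Note that $|Z-Z_i|\le\delta$. Since $m\le m+d\le k$, we have $|\rho|\le4k$, and \eqref{key} yields $\langle e_i,\rho\rangle\le-m\theta/2$. Together with $Z_i=|Z_i|e_i$, this gives
\begin{equation}\label{drift}
\langle Z,\rho\rangle\le-\tfrac m2|Z_i|\,\theta+4k\delta .
\end{equation}
On the other hand, \eqref{lip} and $|\beta_i+b|^2\le2\theta$ imply
\begin{equation}\label{noise}
\|\Gamma_1\|^2+\|\Gamma_2\|^2\le C_1\big(\theta+|Z_i|^2+\delta^2\big).
\end{equation}

The Hessian of $|z|^4$ is at most $12|z|^2I$. By It\^o's formula, \eqref{drift} and \eqref{noise}, the drift of $|Z|^4$ is thus at most
\begin{align*}
&4|Z|^2\langle Z,\rho\rangle+6|Z|^2\big(\|\Gamma_1\|^2+\|\Gamma_2\|^2\big)\\
&\qquad\le\theta|Z|^2\big(6C_1-2m|Z_i|\big)+|Z|^2\big(16k\delta+6C_1|Z_i|^2+6C_1\delta^2\big).
\end{align*}
The first term on the right is nonpositive unless $|Z_i|<3C_1/m$. In that case $|Z|\le3C_1/m+\delta$, so the term is at most $C(m^{-2}+\delta^2)$. For the second term we use $|Z_i|\le|Z|+\delta$ and Young's inequality. Altogether, the drift of $|Z|^4$ is at most
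$$
C\big(|Z|^4+m^{-2}+k^2\delta^2+\delta^4\big).
$$

The processes $X$ and $Y$ have drifts bounded by $|\mu|+2k$ and diffusion coefficients bounded by $C$. Hence $\E\delta^4\le C(k^4h^4+h^2)\le Ch^2$, and
$$
\E\big[k^2\delta^2+\delta^4\big]\le Ck^2h=Ck^{-2}\le Cm^{-2}.
$$
Also, all moments of $Z$ are bounded on $[t,T]$, so the stochastic integral in It\^o's formula has mean zero. Since $Z(t)=0$, we obtain
$$
\E|Z(s)|^4\le C\int_t^s\big(\E|Z(l)|^4+m^{-2}\big)\ud l\qquad\text{for all }s\in[t,T].
$$
Gronwall's inequality now gives \eqref{goal}.
\end{proof}

Exchanging the players in \eqref{sde} only exchanges $W^1$ and $W^2$. Therefore the second player has responses $R'_{m,k}$ that satisfy \eqref{delay} and Lemma \ref{lem:track}, with $J(A,R'_{m,k}(A))$ in place of $J(R_{m,k}(A),A)$. Next we check that these responses can be used both as strategies and against strategies.

\begin{lemma}\label{lem:play}
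Let $m,l\in\N$, and put $k(A):=\max\{l,m+\lceil\Lambda(A)\rceil\}$.
\begin{enumerate}
\item[(i)] There is $S\in\mathcal S$ with $\Lambda(S)=m$ such that, for every $A\in\AC$,
$$
\big|J\big(A,S(A)\big)-u_{k(A)}(x,t)\big|\le C_0m^{-1/2}.
$$
\item[(ii)] For every $S\in\mathcal S$ and every integer $k\ge m+\Lambda(S)$, there is $A\in\AC$ with $\Lambda(A)=m$ such that
$$
\big|J\big(A,S(A)\big)-u_k(x,t)\big|\le C_0m^{-1/2}.
$$
\end{enumerate}
Both statements also hold with $J(S(A),A)$ in place of $J(A,S(A))$.
\end{lemma}

\begin{proof}
For (i), take $S(A):=R'_{m,k(A)}(A)$. The number $k(A)$ depends only on $\Lambda(A)$, and $S(A)=(e_*,m)$ before time $t$. Thus $S$ is a strategy by \eqref{delay}, and the estimate is Lemma \ref{lem:track}.

For (ii), let $A_0:=(e_*,m)$ and $A_{i+1}:=R_{m,k}(S(A_i))$. All these controls have $\Lambda(A_i)=m$, and $A_0\equiv A_1$ on $[0,t_0]$. If $i<N$ and $A_i\equiv A_{i+1}$ on $[0,t_i]$, then $S(A_i)\equiv S(A_{i+1})$ on $[0,t_i]$, and so $A_{i+1}\equiv A_{i+2}$ on $[0,t_{i+1}]$ by \eqref{delay}. By induction, $A:=A_N$ satisfies $A\equiv R_{m,k}(S(A))$ on $[0,T]$. It remains to apply Lemma \ref{lem:track} to the control $S(A)$.

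The last assertion follows by exchanging $R$ and $R'$.
\end{proof}

\section{Going to the limit}\label{sec:limit}

For $e\in\Sn$, $\xi\in\R$, $q\in\R^n$ and a symmetric matrix $M$, let
$$
F_e\big((x,t),\xi,q,M\big):=\tr\big(\Sigma_e(x,t)^2M\big)+\langle\mu,q\rangle-r\xi .
$$
We call $e\in\Sn$ a \emph{direction} of $q$ if $q=|q|e$. In particular, every unit vector is a direction of $0$. For $q\ne0$, the equation in \eqref{pde} is $\partial_tu+F=0$ with $F:=F_{q/|q|}$. The upper and lower semicontinuous envelopes $F^*$ and $F_*$ of $F$ are the maximum and the minimum of $F_e$ over the directions $e$ of $q$. We abbreviate $F_e((x,t),\phi,D\phi,D^2\phi)$ to $F_e[\phi]$, and likewise for $F^*$ and $F_*$. The following is \cite[Definition 4.1]{H}.

\begin{definition}\label{def:visc}
An upper semicontinuous function $u:\R^n\times[0,T]\to\R$ satisfying \eqref{growth} is a viscosity subsolution to \eqref{pde} if $u(\cdot,T)\le g$ and
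$$
\partial_t\phi+F^*[\phi]\ge0\quad\text{at }(x_0,t_0)
$$
whenever $\phi\in C^{2,1}(\R^n\times(0,T))$, $\phi(x_0,t_0)=u(x_0,t_0)$, and $\phi>u$ at all other points of $\R^n\times(0,T)$. Supersolutions are defined with lower semicontinuity, $F_*$ and the reverse inequalities. A viscosity solution is both a subsolution and a supersolution.
\end{definition}

Because $F_e=F_{-e}$ is linear in $(\xi,q,M)$, a function $u$ is a supersolution exactly when $-u$ is a subsolution with terminal data $-g$.

\begin{lemma}\label{lem:limit}
If $u_k\to u$ uniformly on $\R^n\times[0,T]$, then $u$ is a viscosity solution to \eqref{pde}.
\end{lemma}

\begin{proof}
The function $u$ is continuous, $|u|\le L_g$, and $u(\cdot,T)=g$. Let $\phi$ and $(x_0,t_0)$ be as in Definition \ref{def:visc}. We replace $\phi$ by $\chi\phi+(1-\chi)(L_g+1)$, where $\chi\in C_c^\infty(\R^n\times(0,T))$, $0\le\chi\le1$, and $\chi=1$ near $(x_0,t_0)$. Then $\phi$ still touches $u$ strictly from above, and it equals $L_g+1$ outside a compact set.

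Now $\partial_t\phi$ and $D^2\phi$ have a bounded modulus of continuity $\omega$. For $t\le T-h$, Taylor's formula gives
$$
\phi(y+\zeta,t+h)=\phi+h\,\partial_t\phi+\langle D\phi,\zeta\rangle+\tfrac12\langle D^2\phi\,\zeta,\zeta\rangle+O\big((h+|\zeta|^2)\,\omega(h+|\zeta|)\big),
$$
where $\phi$ and its derivatives on the right are evaluated at $(y,t)$. Since $k^2h\to0$, the increment $\zeta$ of the scheme satisfies
$$
|\zeta|\le C\sqrt h\,\big(1+|G^1|+|G^2|\big),\qquad\E[\zeta\otimes\zeta]=h\big(\Sigma_\alpha^2+\Sigma_\beta^2\big)+o(h).
$$
By dominated convergence, the remainder has expectation $o(h)$. Hence
\begin{equation}\label{taylor}
\frac{\T_k^{\alpha,\beta}\phi-\phi}{h}=\partial_t\phi+\tfrac12\big(F_\alpha[\phi]+F_\beta[\phi]\big)+k\langle\alpha+\beta,D\phi\rangle+o(1)
\end{equation}
as $k\to\infty$, uniformly in $\alpha,\beta,y$ and $t\le T-h$.

For large $k$, the function $u_k-\phi$ attains its maximum $\eps_k$ at a point $(y_k,s_k)$, where $\eps_k\to0$ and $(y_k,s_k)\to(x_0,t_0)$. Let $e_k$ be a direction of $D\phi(y_k,s_k)$, and let $\beta_k:=\Theta_{k,s_k}(y_k,-e_k)$. By \eqref{equal}, at $(y_k,s_k)$ we have
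$$
\phi+\eps_k=u_k=\T_k^{-e_k,\beta_k}u_k\le\T_k^{-e_k,\beta_k}\phi+\ee^{-rh}\eps_k .
$$
Since $(1-\ee^{-rh})\eps_k=o(h)$, it follows from \eqref{taylor} and \eqref{key} that
\begin{equation}\label{consist}
0\le\tfrac k2|D\phi|\,|e_k-\beta_k|^2\le\partial_t\phi+\tfrac12\big(F_{e_k}[\phi]+F_{\beta_k}[\phi]\big)+o(1)\quad\text{at }(y_k,s_k).
\end{equation}
Along a subsequence, $e_k\to e$ and $\beta_k\to\beta$. Then $e$ is a direction of $D\phi(x_0,t_0)$, and so is $\beta$. Indeed, this is trivial if $D\phi(x_0,t_0)=0$, and otherwise $\beta=e$ because the right-hand side of \eqref{consist} is bounded. Passing to the limit in \eqref{consist}, we get $\partial_t\phi+F^*[\phi]\ge0$ at $(x_0,t_0)$. Thus $u$ is a subsolution.

The identity \eqref{equal} also holds for $-u_k$, so the same argument applies to $-u$. Thus $u$ is a supersolution as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
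At time $T$, all of $U^-$, $U^+$ and $u_k$ equal $g$. Let $x\in\R^n$, $t<T$ and $m\in\N$, and put $\eps_m:=C_0m^{-1/2}$.

Let $k,l\ge2m$. Take the strategy $S$ from Lemma \ref{lem:play}(i), and then the control $A$ that Lemma \ref{lem:play}(ii) provides against $S$. Since $\Lambda(A)=m$, we have $k(A)=l$. Hence the number $J(A,S(A))$ is within $\eps_m$ of both $u_l(x,t)$ and $u_k(x,t)$. As $\eps_m$ does not depend on $(x,t)$, the sequence $(u_k)$ converges uniformly to a function $u$, and
$$
|u_k-u|\le2\eps_m\qquad\text{for all }k\ge2m .
$$
By Lemma \ref{lem:limit}, $u$ is a bounded viscosity solution to \eqref{pde}.

Next, Lemma \ref{lem:play}(i) with $l=2m$ gives a strategy $S$ such that
\begin{equation}\label{final}
\big|J\big(A,S(A)\big)-u(x,t)\big|\le3\eps_m
\end{equation}
for all $A\in\AC$. Thus $U^-(x,t)\le u(x,t)+3\eps_m$. Conversely, for any $S\in\mathcal S$, Lemma \ref{lem:play}(ii) with $k\ge2m+\Lambda(S)$ gives a control $A$ satisfying \eqref{final}. Thus $U^-(x,t)\ge u(x,t)-3\eps_m$. The same two statements for $J(S(A),A)$ give $U^+(x,t)\ge u(x,t)-3\eps_m$ and $U^+(x,t)\le u(x,t)+3\eps_m$, respectively. Letting $m\to\infty$, we conclude that $U^-=U^+=u$.
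\end{proof}

\begin{remark}
The strategy and the control constructed for \eqref{final} are bounded by $m$. Hence the values $U_m^\pm$ of \cite{H}, for which all controls and strategies are bounded by $m$, satisfy $|U_m^\pm-u|\le3C_0m^{-1/2}$.
\end{remark}

\section{Uniqueness of viscosity solutions}

This section is independent of the game. As in \cite{H}, we double the variables with a quartic penalty. Exponential weights in time, familiar from continuous dependence estimates such as \cite{JK}, let us avoid both a preliminary growth estimate and a separate treatment of vanishing gradients.

We use the theorem on sums \cite[Theorem 8.3]{CIL}, with time reversed, in the following form. Let $v_1,v_2$ be upper semicontinuous, and let $\varphi$ be smooth and convex in $(x,y)$. Suppose that $v_1(x,t)+v_2(y,t)-\varphi(x,y,t)$ has an interior maximum at $(\hat x,\hat y,\hat t)$. Suppose also that, for $(\tau,q,M)$ in the parabolic superjets $\mathcal P^{2,+}v_i$, the component $\tau$ is locally bounded from below when $v_i$, $q$ and $M$ are bounded. Then there are
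$$
(\tau_1,D_x\varphi,M_1)\in\overline{\mathcal P}^{2,+}v_1(\hat x,\hat t),\qquad(\tau_2,D_y\varphi,M_2)\in\overline{\mathcal P}^{2,+}v_2(\hat y,\hat t)
$$
with $\tau_1+\tau_2=\partial_t\varphi$ and $\operatorname{diag}(M_1,M_2)\le2H$, where $H:=D^2_{(x,y)}\varphi$ and the derivatives are taken at $(\hat x,\hat y,\hat t)$. The bound in \cite{CIL} is $H+\eps H^2$, which is at most $2H$ for small $\eps$. Subsolutions to \eqref{pde} satisfy the hypothesis on the jets. They also satisfy $\tau+F^*\ge0$ on $\overline{\mathcal P}^{2,+}$, because $F^*$ is upper semicontinuous.

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Let $v$ and $w$ be solutions. They are continuous, and by symmetry it suffices to rule out that $v(x_0,t_0)-w(x_0,t_0)=3\vartheta>0$ for some $x_0\in\R^n$ and $t_0\in(0,T)$. Suppose that this happens, and define
$$
\varphi(x,y,t):=\lambda(t)|x-y|^4+\eta(t)\big(1+|x|^2+|y|^2\big)+\frac{\vartheta t_0}{t},
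$$
where $\lambda(t):=\lambda_0\ee^{\kappa(T-t)}$ and $\eta(t):=\eta_0\ee^{\kappa(T-t)}$. The constant $\kappa>0$ will depend only on the data. Fix $\lambda_0$ so large that $L_gs-\lambda_0s^4<\vartheta$ for all $s\ge0$.

For small $\eta_0>0$, the function $v(x,t)-w(y,t)-\varphi(x,y,t)$ is at least $\vartheta$ at $(x_0,x_0,t_0)$. It is less than $\vartheta$ when $t=T$, and by \eqref{growth} it tends to $-\infty$ as $|x|+|y|\to\infty$ or $t\to0$. Hence it has a maximum point $(\hat x,\hat y,\hat t)$ with $0<\hat t<T$ and $v(\hat x,\hat t)>w(\hat y,\hat t)$. Below, $\lambda$ and $\eta$ are evaluated at $\hat t$, and
$$
z:=\hat x-\hat y,\qquad q:=4\lambda|z|^2z,\qquad K:=1+|\hat x|^2+|\hat y|^2 .
$$

We apply the theorem on sums to the subsolutions $v$ and $-w$. The matrix inequality gives
\begin{equation}\label{matrix}
\langle M_1\xi,\xi\rangle+\langle M_2\xi',\xi'\rangle\le24\lambda|z|^2|\xi-\xi'|^2+4\eta\big(|\xi|^2+|\xi'|^2\big)
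\end{equation}
for all $\xi,\xi'\in\R^n$. The two subsolution inequalities hold with $F_{e_1}$ and $F_{e_2}=F_{-e_2}$ for some directions $e_1$ of $D_x\varphi=q+2\eta\hat x$ and $e_2$ of $-D_y\varphi=q-2\eta\hat y$. Adding them and using $r\ge0$, we obtain
$$
-\partial_t\varphi\le\tr\big(\Sigma_{e_1}(\hat x,\hat t)^2M_1\big)+\tr\big(\Sigma_{e_2}(\hat y,\hat t)^2M_2\big)+2\eta\langle\mu,\hat x+\hat y\rangle .
$$
We apply \eqref{matrix} to corresponding columns of $\Sigma_{e_1}(\hat x,\hat t)$ and $\Sigma_{e_2}(\hat y,\hat t)$, sum over the columns, and use \eqref{lip}. This yields
\begin{equation}\label{almost}
\kappa\big(\lambda|z|^4+\eta K\big)+\vartheta t_0T^{-2}\le C\big(\lambda|z|^4+\eta K+\lambda|z|^2|e_1-e_2|^2\big).
\end{equation}

If $e$ is a direction of $q'$, then $\big||q|e-q\big|\le2|q-q'|$. Consequently $|q|\,|e_1-e_2|\le4\eta(|\hat x|+|\hat y|)$, and so $\lambda|z|^3|e_1-e_2|\le\eta\sqrt{2K}$. Since $|e_1-e_2|\le2$, it follows that
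$$
\lambda|z|^2|e_1-e_2|^2\le\big(32\lambda\eta^2K\big)^{1/3}\le C\big(\sqrt{\lambda\eta}+\eta K\big),
$$
where the last step is the inequality of arithmetic and geometric means. The constants $C$ do not depend on $\kappa$, $\lambda_0$ or $\eta_0$. Thus, if $\kappa$ is chosen large enough in terms of the data, \eqref{almost} implies
$$
\vartheta t_0T^{-2}\le C\ee^{\kappa T}\sqrt{\lambda_0\eta_0}.
$$
This is false for small $\eta_0$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHP} \'A.~Arroyo, J.~Heino and M.~Parviainen, \emph{Tug-of-war games with varying probabilities and the normalized $p(x)$-Laplacian}, Commun. Pure Appl. Anal. 16 (2017), 915--944.

\bibitem{AB} R.~Atar and A.~Budhiraja, \emph{A stochastic differential game for the inhomogeneous $\infty$-Laplace equation}, Ann. Probab. 38 (2010), 498--531.

\bibitem{Av} Yu.~Averboukh, \emph{Approximate solutions of continuous-time stochastic games}, SIAM J. Control Optim. 54 (2016), 2629--2649.

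\bibitem{BS} G.~Barles and P.~E.~Souganidis, \emph{Convergence of approximation schemes for fully nonlinear second order equations}, Asymptotic Anal. 4 (1991), 271--283.

\bibitem{CR} P.~Cardaliaguet and C.~Rainer, \emph{Pathwise strategies for stochastic differential games with an erratum to ``Stochastic differential games with asymmetric information''}, Appl. Math. Optim. 68 (2013), 75--84.

\bibitem{CGG} Y.-G.~Chen, Y.~Giga and S.~Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. 33 (1991), 749--786.

\bibitem{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{ES} L.~C.~Evans and J.~Spruck, \emph{Motion of level sets by mean curvature. I}, J. Differential Geom. 33 (1991), 635--681.

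\bibitem{FS} W.~H.~Fleming and P.~E.~Souganidis, \emph{On the existence of value functions of two-player, zero-sum stochastic differential games}, Indiana Univ. Math. J. 38 (1989), 293--314.

\bibitem{H} J.~Heino, \emph{A continuous time tug-of-war game for parabolic $p(x,t)$-Laplace type equations}, arXiv:1802.00656 (2018).

\bibitem{JK} E.~R.~Jakobsen and K.~H.~Karlsen, \emph{Continuous dependence estimates for viscosity solutions of fully nonlinear degenerate parabolic equations}, J. Differential Equations 183 (2002), 497--525.

\bibitem{KK} N.~N.~Krasovskii and A.~N.~Kotel'nikova, \emph{An approach-evasion differential game: stochastic guide}, Proc. Steklov Inst. Math. 269, suppl.~1 (2010), S191--S213.

\bibitem{KS} N.~N.~Krasovskii and A.~I.~Subbotin, \emph{Game-Theoretical Control Problems}, Springer, New York, 1988.

\bibitem{K} N.~V.~Krylov, \emph{Controlled Diffusion Processes}, Springer, New York, 1980.

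\bibitem{KRN} K.~Kuratowski and C.~Ryll-Nardzewski, \emph{A general theorem on selectors}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 13 (1965), 397--403.

\bibitem{LP} H.~Luiro and M.~Parviainen, \emph{Regularity for nonlinear stochastic games}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1435--1456.

\bibitem{MPR} J.~J.~Manfredi, M.~Parviainen and J.~D.~Rossi, \emph{An asymptotic mean value characterization for a class of nonlinear parabolic equations related to tug-of-war games}, SIAM J. Math. Anal. 42 (2010), 2058--2081.

\bibitem{NP} K.~Nystr\"om and M.~Parviainen, \emph{Tug-of-war, market manipulation, and option pricing}, Math. Finance 27 (2017), 279--312.

\bibitem{PSSW} Y.~Peres, O.~Schramm, S.~Sheffield and D.~B.~Wilson, \emph{Tug-of-war and the infinity Laplacian}, J. Amer. Math. Soc. 22 (2009), 167--210.

\bibitem{PS} Y.~Peres and S.~Sheffield, \emph{Tug-of-war with noise: a game-theoretic view of the $p$-Laplacian}, Duke Math. J. 145 (2008), 91--120.

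\bibitem{Sw} A.~\'Swi\c{e}ch, \emph{Another approach to the existence of value functions of stochastic differential games}, J. Math. Anal. Appl. 204 (1996), 884--897.

\end{thebibliography}

\end{document}
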